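\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{The threshold bias of the rainbow connectivity\\ Maker-Breaker game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rainbow-connectivity game, Maker and Breaker claim edges of $s$ differently colored copies of $K_n$, and Maker tries to join every two vertices by a rainbow path. We show that whenever $s\to\infty$ and $s\le n$, the threshold bias is
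\[
(1+o(1))\min\Big\{\frac{sn}{\log n},\ \max\Big\{\frac{s}{2e}\,n^{1-1/\lceil s/2\rceil},\ \frac se\,n^{1-2/(s-1)}\Big\}\Big\}.
\]
This proves a conjecture and solves a problem of Barkey, Borchardt, Clemens, Maksimovi\'c, Mikala\v{c}ki and Stojakovi\'c. Combined with their theorem for constant $s$, it gives the threshold bias up to an absolute constant factor for all $3\le s\le n$.
\end{abstract}

\section{Introduction}

\subsection{Rainbow connectivity}

A \emph{graph system} is a collection $\{G_1,\dots,G_s\}$ of graphs on a common vertex set. We view its union as a multigraph in which the edges of $G_c$ have color $c$, and call a subgraph \emph{rainbow} if its edges have distinct colors. Several classical theorems have been extended to this setting, for instance Dirac's theorem by Joos and Kim~\cite{JK}.

A system is \emph{rainbow-connected} if any two vertices are joined by a rainbow path. The notion goes back to Chartrand et al.~\cite{CJMZ}. Bradshaw and Mohar~\cite{BM} studied it for independent random graphs with edge probability $c\log n/(sn)$, where $c>1$ is fixed. They proved that such a system becomes rainbow-connected at $s=(1+o(1))\log n/\log\log n$.

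\subsection{Maker-Breaker games}

In a $(1:b)$ Maker-Breaker game, each round consists of Maker claiming one free element of a board and Breaker then claiming $b$ free elements. Maker wins if she occupies a winning set. The \emph{threshold bias} is the least $b$ for which Breaker wins; see~\cite{HKSS} for background. For the connectivity game on $K_n$, Chv\'atal and Erd\H{o}s~\cite{CE} found the order of the threshold bias, and Gebauer and Szab\'o~\cite{GS} showed that it equals $(1+o(1))n/\log n$. Two random players would give the same value, and this agreement is known as the \emph{random graph intuition}.

\subsection{Maker-Breaker games on graph systems}

Barkey et al.~\cite{B+} introduced the following rainbow relative of the connectivity game and of the diameter game of Balogh, Martin and Pluh\'ar~\cite{BMP}.

\begin{definition}
The board of the game $\cC_{s,n}$ is the edge set of $s$ copies of $K_n$ on one vertex set $V$, each copy having its own color. Maker wins if her edges form a rainbow-connected system. The threshold bias is denoted by $b_{\cC_{s,n}}$.
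\end{definition}

\begin{theorem}[Barkey et al.~\cite{B+}]\label{thm:old}
For fixed $s\ge3$ we have $b_{\cC_{s,n}}=\Theta(n^{1-1/\lceil s/2\rceil})$, with constants depending on $s$. For $\log n\ll s\le n$ we have
$(\frac12-o(1))\frac{sn}{\log n}\le b_{\cC_{s,n}}\le(1+o(1))\frac{sn}{\log n}$.
\end{theorem}

They also note that their method gives $b_{\cC_{s,n}}=n^{1-(2-o(1))/s}$ for growing $s=o(\sqrt{\log n})$. They ask for the threshold bias when $\sqrt{\log n}\ll s\ll\log n$, and conjecture that their upper bound is asymptotically tight for $s\gg\log n$. We settle both questions by finding the asymptotics for every growing $s$. Throughout, let
\[
k=\lceil s/2\rceil,\qquad D_1=2e\,n^{1/k},\qquad D_2=e\,n^{2/(s-1)},\qquad D=\max\{\log n,\min\{D_1,D_2\}\}.
\]

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $s_0$ such that the following holds for all $s_0\le s\le n$.
\begin{enumerate}
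\item[(a)] If $b\ge(1+\eta)sn/D$, then Breaker wins the $(1:b)$ game $\cC_{s,n}$.
\item[(b)] If $b\le(1-\eta)sn/D$, then Maker wins the $(1:b)$ game $\cC_{s,n}$.
\end{enumerate}
\end{theorem}

Comparing the three terms in $D$ shows that there are two transitions.

\begin{corollary}
Let $s\to\infty$ with $s\le n$. Put $s_1=\sqrt{2\log_2n}$ if $s$ is even and $s_1=\sqrt{4\log_2n}$ if $s$ is odd, and put $s_2=1+2\log n/(\log\log n-1)$. Then
\[
b_{\cC_{s,n}}=(1+o(1))\cdot
\begin{cases}
\frac{s}{2e}\,n^{1-1/\lceil s/2\rceil}&\text{if }s\le s_1,\\[2pt]
\frac{s}{e}\,n^{1-2/(s-1)}&\text{if }s_1<s<s_2,\\[2pt]
sn/\log n&\text{if }s\ge s_2.
\end{cases}
\]
\end{corollary}

Thus the conjectured formula holds already from about $2\log n/\log\log n$ colors on, which is twice the number that a random system needs. Since $en^{1/k}\le\min\{D_1,D_2\}\le2en^{1/k}$, using Theorem~\ref{thm:old} for $s<s_0$ also gives the following.

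\begin{corollary}
For all $3\le s\le n$ we have $b_{\cC_{s,n}}=\Theta\big(sn/(n^{1/\lceil s/2\rceil}+\log n)\big)$ with absolute constants.
\end{corollary}

To interpret $D$, let $\lambda=n/b$ be Maker's fair share of the edges of one color at one vertex. If $s\lambda<\log n$, Breaker isolates a vertex. The condition $s\lambda\approx D_1$ corresponds to $k!\lambda^k\approx n$, where a single move of Maker can create $b$ threats for one pair of vertices. The condition $s\lambda\approx D_2$ corresponds to $s!\lambda^{s-1}\approx n^2$, where the rainbow paths between two vertices that lack just one edge become about as numerous as the edges of the board.

Our proofs use several earlier ideas. Breaker's opening is adapted from~\cite{B+}. Bounding threats by applying Beck's criterion to tuples of structures, and letting Maker claim uniformly random edges, follow Bednarska and \L uczak~\cite{BL}. Random choices inside degree games appear in~\cite{K,FKN}, and target sets that grow during the game appear in~\cite{ABKNP,B+}. We merge colors as in~\cite{BM}, and our last union bound is of the kind used with hypergraph containers~\cite{BMS,ST}. The main new tool is a token game. It gives Maker an expander of asymptotically optimal degree and, with the same moves, protects every vertex from isolation.

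\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:proof} proves the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:concl} discusses what remains open.

\medskip
\textbf{Notation.} We write $G$ for the board, $M$ for Maker's graph and $S$ for the set of colors. Paths are identified with their edge sets when convenient. Logarithms are natural, $(a)_\ell=a(a-1)\cdots(a-\ell+1)$ and $y^+=\max\{y,0\}$. It suffices to prove Theorem~\ref{thm:main} along sequences with $s\to\infty$, and all asymptotic notation, including a.a.s., refers to such a sequence. We fix $0<\eps<10^{-3}$ with $1/\eps$ an integer, and implicit constants may depend on $\eps$. If a strategy prescribes fewer edges than a player must claim, the others are chosen arbitrarily. We often use that a rainbow walk contains a rainbow path with the same ends.

\section{Preliminaries}\label{sec:prelim}

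\subsection{Positional Game Tools}

\subsubsection{Box Games}

\begin{theorem}[\cite{CE}, see also~\cite{HKSS}]\label{thm:box}
Let $b$ and $u$ be large in terms of $\eps$. Given $u$ disjoint boxes of size at most $(1-\eps/2)b\log u$, a player who claims $b$ elements per round against one element of the opponent can occupy a whole box, even as second player.
\end{theorem}

The next lemma is a form of the cup game~\cite{DS} and of the MinBox game~\cite{FKN}.

\begin{lemma}\label{lem:cup}
Consider $N$ real variables, initially $0$. In each step they are increased by non-negative amounts of total at most $f$, and then a largest one is decreased by $2f$. Variables may be discarded at any time. Then after each step all remaining variables are at most $2f\log N$.
\end{lemma}

\begin{proof}
Consider $\sum_ie^{x_i/2f}$ over the remaining variables $x_i$, and let $y$ be the largest value after the increase. The increase adds at most $\frac12e^{y/2f}$ to the sum, and the decrease removes $(1-\frac1e)e^{y/2f}$. So the sum is at most $N$ after each step.
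\end{proof}

\subsubsection{Beck's Criterion}

\begin{lemma}[Beck~\cite{Beck}]\label{lem:beck}
Let $(F_i)$ be a family of subsets of the board with weights $w_i\ge0$. With $b$ elements per round, Breaker can ensure that the sets occupied by Maker have total weight at most $(1+b)\sum_iw_i(1+b)^{-|F_i|}$. This remains true if he claims further elements.
\end{lemma}

\begin{proof}
Give a set containing no element of Breaker the value $w_i(1+b)^{-f_i}$, where $f_i$ counts its free elements, and give all other sets value $0$. Breaker repeatedly claims a free element that lowers the total value most. If Maker then claims an element lying in sets of total value $\omega$, she adds $b\omega$, while each of his $b$ preceding greedy claims removed at least $\omega$. Her first move multiplies the total by at most $1+b$.
\end{proof}

\subsubsection{A token game}

The \emph{token game} is played on a multigraph with $n$ vertices and $\mu$ parallel edges between any two of them. An adversary deletes the edges one at a time. Deleted edges join a first-in first-out queue of capacity $\ell\ge1$, and the adversary decides when they leave it. Whenever an edge leaves the queue, Maker may put one token on an edge that has not been deleted. No edge may receive more than $1/\eps$ tokens, and tokens stay on their edges after deletion. The game ends when all edges are deleted.

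\begin{lemma}\label{lem:token}
Let $d=\mu n$, and suppose that $n\to\infty$ and $\ell=o(d)$. Then Maker can ensure that the edges at each vertex receive at least $(1-3\eps)d$ tokens in total.
\end{lemma}

\begin{proof}
An edge is \emph{full} if it has $1/\eps$ tokens, and \emph{open} if it is neither full nor deleted. Split the game into epochs of $T=\lceil\sqrt{\ell d}\,\rceil=o(d)$ departures from the queue. Maker maintains a vertex set $R$, initially empty, and numbers $h(x)$, initially $0$. At the start of an epoch she sets $\omega(x)=h(x)^+$ for $x\notin R$ and $\omega(x)=0$ for $x\in R$, and she puts $\omega(xy)=\omega(x)+\omega(y)$. When an edge $e$ leaves the queue, she acts as follows.
\begin{itemize}
\item If $e$ is full or has both ends in $R$, she does nothing.
\item Otherwise, if $e$ has an end $x\in R$, she puts a token on an open edge at $x$, if there is one.
\item Otherwise $e$ is \emph{ordinary}, and she increases $h$ by $1$ at both ends of $e$. If there is an open edge, she puts a token on an open edge $f$ of largest weight and decreases $h$ by $1$ at the ends of $f$ outside $R$.
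\end{itemize}
At the end of each epoch, all vertices with $h(x)>\eps d$ join $R$. Hence $\omega(x)\le\eps d$ and $h(x)\le\eps d+T$ at all times.

Let $e_1,e_2,\dots$ be the ordinary edges of an epoch and $f_1,f_2,\dots$ the answers, a missing answer having weight $0$. When $f_i$ is chosen, $e_{i+\ell}$ is still open, so $\omega(f_i)\ge\omega(e_{i+\ell})$. The changes $g(x)$ of $h(x)$ during the epoch therefore satisfy $\sum_x\omega(x)g(x)\le2\eps d\ell$, and clearly $\sum_x|g(x)|\le4T$. Thus $\Phi=\sum_x(h(x)^+)^2$ grows by at most $4\eps d\ell+16T^2\le20T^2$. There are at most $nd/(2T)$ complete epochs, so $|R|(\eps d)^2\le10ndT$ and $|R|=o(n)$.

Fix a vertex $x$ whose edges receive at most $d$ tokens. At most $\eps d$ of these edges ever become full. Consider the first moment at which $x$ has no open edge. Disregard the full edges at $x$, those in the queue, and those leading to the final set $R$. At least $(1-\eps-o(1))d$ edges at $x$ remain, and all of them have left the queue. Each one that left while $x\in R$ produced a token at $x$. The others were ordinary, and their number exceeds the number of answers to ordinary edges placed at $x$ by at most $h(x)\le\eps d+T$. So $x$ receives at least $(1-2\eps-o(1))d$ tokens.
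\end{proof}

\subsection{Probabilistic Tools}

We use Chernoff's inequality in the following form, which follows from the usual one~\cite{JLR} by coupling.

\begin{lemma}\label{lem:chernoff}
Suppose that each of $m$ successive trials succeeds with probability at least $p$, conditionally on the past. Then for $0<\theta<1$ the probability of fewer than $(1-\theta)mp$ successes is at most $e^{-\theta^2mp/2}$.
\end{lemma}

\section{Rainbow connectivity game}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

We show that Breaker wins with a bias of at most $(1+3\eps)sn/D$.

Suppose first that $D=\log n$, and let $b=\lceil(1+\eps)sn/\log n\rceil$. As in~\cite{CE,B+}, Breaker builds a set $U$ of vertices untouched by Maker, all of whose inner edges are his. While $|U|<u:=\lfloor b/(4s)\rfloor$, he can add two vertices per round, and Maker can spoil only one. Note that $u=o(n)$ and $u=n^{1-o(1)}$. Once $|U|\ge u$, the free edges at the vertices of $U$ form disjoint boxes of size at most $sn$. By Theorem~\ref{thm:box} he isolates a vertex.

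From now on let $D=\min\{D_1,D_2\}>\log n$, so that $s\le3\log n/\log\log n$. Set
\[
\lambda=\frac{(1-\eps)D}{s},\quad p=\frac\lambda n,\quad b_0=\Big\lceil\frac1p\Big\rceil,\quad b_1=\Big\lfloor\frac{\eps b_0}7\Big\rfloor,\quad \xi=e^{-\eps s/3},\quad K=e^{\eps s/100},\quad \nu_i=(s)_i\lambda^i .
\]
Breaker will need at most $b_0+7b_1\le(1+3\eps)sn/D$ edges per round. We have $\lambda\to\infty$ and $\lambda=n^{o(1)}$, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
k!\lambda^k\le\xi n\qquad\text{and}\qquad s!\lambda^{s-1}\le\xi n^2 .
\end{equation}

\begin{claim}\label{clm:counts}
With $b_0$ edges per round, Breaker can maintain the following.
\begin{enumerate}
\item[(P1)] For all $x\in V$, $A\subseteq S$ and $\ell\le|A|$, Maker has at most $K(|A|)_\ell\lambda^\ell$ rainbow paths of length $\ell$ that start at $x$ and have colors in $A$.
\item[(P2)] If $s>(\log n)^{1/3}$, then for all $x,y\in V$ and $\ell\le s$, Maker has at most $K(1+\nu_\ell/n)$ rainbow $x$--$y$ paths of length $\ell$.
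\end{enumerate}
\end{claim}

\begin{proof}
Call a subgraph of $G$ \emph{thin} if any two vertices are joined by at most $8$ paths of length at most $\lceil s/50\rceil$. The union of nine such paths has at least four independent cycles. So a graph that is not thin contains a tree on $u\le9\lceil s/50\rceil$ vertices with four further edges on these vertices. Give each such configuration $F$ in $G$ weight $1$. Summing over them,
\[
\sum_Fp^{|F|}\le\sum_u\binom nu u^{u+6}(sp)^{u+3}\le s^7(eD)^{s/5}n^{-3}\le n^{-2}.
\]

Let $q=\lceil2000\log n/(\eps s)\rceil$ and note that $q=O(\lambda)$. Each instance of (P1) or (P2) asks that Maker has at most $K\kappa$ members of a family $\cP$ of paths in $G$. We show that
\begin{equation}\label{eq:ext}
\sum_{P\in\cP}p^{|P\setminus H|}\le\sqrt K\,\kappa
\end{equation}
for every thin union $H$ of fewer than $q$ members of $\cP$. Such an $H$ has maximum degree at most $2q$. For (P1), building $P$ edge by edge bounds the sum by
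\[
\prod_{j<\ell}\big((|A|-j)\lambda+2q\big)\le(|A|)_\ell\lambda^\ell e^{2q(1+\log s)/\lambda}=s^{O(1)}\kappa .
\]
For (P2), cutting paths into $50$ pieces shows that $H$ contains at most $Q:=(16qs)^{51}=(\log n)^{O(1)}$ paths of length at most $s$. So the paths inside $H$ contribute at most $Q$. For the other paths, let the $j$th edge be the last one outside $H$. Choose the first $j-1$ edges as before, then the part after the $j$th edge in at most $Q$ ways, and then the color of the $j$th edge. This contributes at most $\sum_js^{O(1)}\nu_{j-1}Q\,sp\le s^{O(1)}Q\nu_\ell/n$. Since $Q=e^{o(s)}$ in (P2), we obtain \eqref{eq:ext}.

For each ordered $q$-tuple from $\cP$ with thin union, include this union with weight $(K\kappa)^{-q}$. By \eqref{eq:ext}, these sets contribute at most $K^{-q/2}\le n^{-10}$ to $\sum w_ip^{|F_i|}$. There are at most $n^3$ families $\cP$, and $1/p\le1+b_0\le n$. By Lemma~\ref{lem:beck}, Breaker keeps the weight occupied by Maker below $1$. Hence $M$ is thin, and it contains fewer than $K\kappa$ members of each $\cP$.
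\end{proof}

We next choose a depth $m$ with $1\le m\le s/2$ and
\begin{equation}\label{eq:m}
s^2K\nu_m=o(b_0).
\end{equation}
If $s\le(\log n)^{1/3}$, let $m=k-2$. Then $\nu_m/b_0\le D_1^{k-1}/n=e^{O(s)}n^{-1/k}$, which gives \eqref{eq:m}. If $s>(\log n)^{1/3}$, let $h$ be the largest integer with $h!\lambda^h\le\sqrt\xi\,n$, and let $m=s-h-3$. Here $h\ge k$ by \eqref{eq:stirling}, and $h\le s-4$ because $(s-3)!\lambda^{s-3}\ge n^{2-o(1)}$. Moreover
\[
\lambda^2\nu_m\le\nu_{m+2}=\frac{s!\lambda^s}{(h+1)!\lambda^{h+1}}\le\sqrt\xi\,\lambda n,
\]
so $\nu_m\le\sqrt\xi\,b_0$ and \eqref{eq:m} holds again.

\medskip
\textbf{Opening strategy:} Breaker follows Claim~\ref{clm:counts} throughout the game. After Maker's first move he fixes two untouched vertices $v,w$, the \emph{roots}. Let $V_M$ consist of the roots and all vertices touched by Maker. An \emph{arm} is a rainbow path in $M$ starting at a root, possibly of length $0$, and its \emph{end} is its last vertex. Let $T=\lceil4K\nu_{m-1}sn/b_1\rceil+1=O(K\nu_m)$. In each of the first $T$ rounds, Breaker claims
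\begin{enumerate}
\item[(O1)] all free edges inside $V_M$, and
\item[(O2)] $b_1$ free edges at ends of arms of length less than $m$, or all of them if there are fewer.
\end{enumerate}
By \eqref{eq:m}, rule (O1) costs $O(sT)=o(b_1)$ edges per round, even if it is kept for $2T$ rounds. While it is in force, every new edge of Maker has an end outside $V_M$. So $M$ is a forest with $v$ and $w$ in different components.

Once no edge as in (O2) is free, no new arm of length at most $m$ can ever appear. By (P1) there are at most $4K\nu_{m-1}$ arms of length less than $m$, each with at most $sn$ edges at its end. So this point is reached by round $T$, and \emph{all arms of length at most $m$ exist by the end of round $T$.}

\subsubsection*{Case 1: $s\le(\log n)^{1/3}$}

Let $Z$ be the set of ends of arms of length at most $m=k-2$. It is fixed after round $T$, and $|Z|\le4K\nu_m$.

\medskip
\textbf{Strategy:} In each round after round $T$, Breaker plays as follows.
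\begin{enumerate}
\item[(i)] He claims all free edges between $Z$ and $V_M$.
\item[(ii)] He claims all further free edges that would complete a rainbow $v$--$w$ path for Maker.
\item[(iii)] For each new arm of length $k$, with color set $B$ say, he claims $b_1$ free edges at the ends of those arms of length $k-2$ that start at the other root and avoid the colors in $B$. If there are fewer, he claims all of them.
\end{enumerate}

\textbf{Strategy discussion:} By (ii) Breaker wins if he can afford these moves. Rule (i) costs at most $2s|Z|=o(b_1)$ edges. By (O1) and (i), each edge of Maker meeting $Z$ had an end outside $V_M$ when she claimed it. These edges therefore form a forest separating $v$ from $w$. This forest contains all arms of length at most $k-1$, so each vertex is the end of at most one such arm.

Let $e$ be Maker's new edge. In a new arm of length at most $k$, it has position $k-1$ or $k$. In the first case $e$ meets $Z$, so its other end was untouched. Thus in both cases the arm finishes with $e$. Hence there are at most two new arms of length at most $k$, and (iii) costs at most $2b_1$ edges.

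An edge in (ii) has no end in $Z$. So it joins the ends of two arms from different roots, with disjoint color sets and of length at least $k-1$. One of these arms is new. As $s\le2k$, both lengths are at most $k$, and they are not both equal to $k$.

Fix a new arm. By (P1) and \eqref{eq:stirling} it has at most $K(k+1)!\lambda^{k-1}\le sK\xi b_0$ partners of length $k-1$. If it has length $k-1$, it may also have partners of length $k$, with at most $s$ possible color sets $B$. Fix such a $B$. The edge $e$ is of the kind described in (iii) for these partners, and it was free. So Breaker claimed $b_1$ edges of this kind for each partner with color set $B$ created after round $T$. By (P1) there are at most $Kk!\lambda^{k-2}sn$ edges of this kind. Hence the number of these partners is at most
\[
T+Kk!\lambda^{k-2}sn/b_1=T+O(sK\xi b_0).
\]
Each pair of arms is joined by at most $s$ edges. So (ii) costs $O(s^2T+s^3K\xi b_0)=o(b_1)$ edges, and Breaker wins.

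\subsubsection*{Case 2: $s>(\log n)^{1/3}$}

Consider the $i$th edge of a $v$--$w$ path of length $\ell\le s$. Call it \emph{outer} if $i\le m$ or $i>\ell-m$. Call it \emph{central} if it is not outer and $\max\{i-1,\ell-i\}\le h$. Since $s-m=h+3$, at most four edges of the path are neither outer nor central. Since $h\ge k$, a path with $\ell\ge2m+2$ has at least two central edges, namely those in positions $\lfloor\ell/2\rfloor$ and $\lfloor\ell/2\rfloor+1$. Put $\zeta=e^{-\eps s/20}$.

\begin{claim}\label{clm:near}
Let $e\in M$ and $1\le j\le5$. At most $\zeta b_0^j$ rainbow $v$--$w$ paths in $G$ contain $e$ as a central edge and have exactly $j$ edges outside $M$.
\end{claim}

\begin{proof}
Fix the length $\ell$, the position $i$ and direction of $e$, and the positions of the $j$ missing edges. There are $O(s^7)$ choices for these. Removing $e$ and the missing edges leaves $j+2$ paths in $M$, possibly of length $0$. We choose these segments one after another, each from the colors not yet used, and then choose the colors of the missing edges.

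Suppose that there are missing edges on both sides of $e$. Then four segments have a prescribed first or last vertex, and the other $j-2$ need a starting vertex. By (P1) and \eqref{eq:stirling} the number of paths is at most
\[
K^7n^{j-2}s!\lambda^{s-1-j}\le K^7\xi b_0^j .
\]
Otherwise, by symmetry, no edge before $e$ is missing. We apply (P2) to the first segment and (P1) to the others, of which $j-1$ need a starting vertex. This gives at most
\[
K^7\Big(1+\frac{\nu_{i-1}}n\Big)n^{j-1}(s-i)_{\ell-i}\lambda^{\ell-i-j}
\le K^7b_0^j\Big(\frac{(h+2)!\lambda^h}{n}+\frac{s!\lambda^{s-1}}{n^2}\Big)\le2s^2K^7\sqrt\xi\,b_0^j
\]
paths, where we used $s-i\le h+2$ and $\ell-i\le h$. Finally, $s^9K^7\sqrt\xi=o(\zeta)$.
\end{proof}

\textbf{Strategy:} Breaker keeps rule (O1) until round $2T$. In each round after round $T$ he \emph{activates} Maker's newest edge. For $t\le T$, in round $T+t$ he also activates her edge from round $t$. On activating $e$, he \emph{marks} every rainbow $v$--$w$ path such that it contains none of his edges, $e$ is central in it, its outer edges are Maker's, and at most one of its central edges is free. A marked path without edges of Breaker has \emph{rank} $j$ if it has $j$ free edges. Ranks are at most $5$.

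Let $f_j=\zeta b_0^j(\log n)^{12-2j}$. For each $j\in\{1,\dots,5\}$ Breaker keeps one variable per edge of $G$. In each round, every path that acquires rank $j$ adds $1$ to the variables of its free edges. He splits these additions into $b_1$ equal portions and applies Lemma~\ref{lem:cup} with $f=5f_j/b_1$. Whenever the variable of a free edge is decreased, he claims that edge. This costs at most $5b_1$ edges per round.

\medskip
\textbf{Strategy discussion:} We show by induction on the rounds that Maker has not completed a marked path, and that at most $f_j$ paths acquire rank $j$ in a round. As long as this holds, Lemma~\ref{lem:cup} shows that after Breaker's move each free edge lies in at most
\[
\frac{10f_j\log|E(G)|}{b_1}\le\frac{f_j\log^2n}{2b_0}
\]
paths of rank $j$. For $j=1$ this is at most $\zeta\log^{12}n<1$, so Maker cannot complete a marked path in the next round. Her next move turns at most $f_{j+1}\log^2n/(2b_0)=f_j/2$ paths of rank $j+1$ into paths of rank $j$. By Claim~\ref{clm:near}, the activations add at most $2\zeta b_0^j\le f_j/2$ more. No path is complete when it is marked: up to round $2T$ Maker has no $v$--$w$ path, and afterwards a path marked through her newest edge cannot be complete unless it was completed in that very round, which we exclude next.

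Suppose that $P$ is the first rainbow $v$--$w$ path completed by Maker. This happens after round $2T$, and the outer edges of $P$ were hers by round $T$. If $P$ had length at most $2m+1$, then all its vertices would lie in $V_M$ after round $T$, and (O1) would have left none of its edges free. So $P$ has at least two central edges. Let $e$ be the second last of them that Maker claimed. It was activated either by round $2T$ or in the round in which she claimed it. In both cases $P$ was still incomplete, and it was marked then. The induction applies up to the completion of $P$ and shows that Maker cannot complete it. This contradiction proves part (a). \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Let $b=\lfloor sn/((1+101\eps)D)\rfloor$. We give a randomized strategy that a.a.s.\ beats any fixed strategy of Breaker. Then Breaker has no winning strategy, so Maker has one.

We first reduce the number of colors. Let $s^*=\lceil3\log n/\log\log n\rceil$. If $s\le2s^*$, put $\mu=1$. Otherwise put $\mu=\lfloor s/s^*\rfloor$, merge the colors into $\lfloor s/\mu\rfloor$ classes of size $\mu$, and discard the remaining ones. The number of classes lies between $s^*$ and $2s^*$, and $D=\log n$ for both numbers of colors. From now on $s$ denotes the new number of colors, and $G$ has $\mu$ parallel edges of each color between any two vertices. With $\lambda=\mu n/b$ and $r=\lfloor(1-9\eps)\lambda\rfloor$ we have
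\begin{equation}\label{eq:par}
s\le\frac{7\log n}{\log\log n},\qquad(1+100\eps)D\le s\lambda\le2D,\qquad sr\ge(1+80\eps)D .
\end{equation}
In particular $\lambda\ge\frac17\log\log n\ge\frac17\log s$, and both $\lambda$ and $2^s$ are $n^{o(1)}$.

If $\lambda\ge\log^2n$, put $\beta=0$; in this case $\mu=1$. If $\lambda<\log^2n$, put $\beta=\lfloor s/(\log\log n)^2\rfloor$. In the latter case $n^{2/(s+1)}\le D\le\log^3n$, so $s\ge\frac12\log n/\log\log n$ and $\beta>0$. In both cases
\[
\Lambda:=(s^2\lambda)^\beta=e^{o(s)} .
\]
The \emph{box} $(x,c)$ is the set of edges of color $c$ at $x$.

\medskip
\textbf{Strategy:} Rounds whose number is divisible by $1/\eps$ are \emph{side rounds}, and the others are \emph{main rounds}. The side moves are specified later. Claims~\ref{clm:sample}--\ref{clm:reach} hold whatever they are.

Maker plays the token game of Lemma~\ref{lem:token} in each color. An edge is deleted as soon as either player claims it, and all deleted edges join one common queue. Let $b'=\lceil(b+1)/(1-\eps)\rceil$. In a main round, she lets the first $b'$ edges leave the queue, or all of them if there are fewer. In response she places at most $b'$ tokens. She then \emph{selects} at most one of these tokens, each with probability $1/b'$, and claims the edge carrying it. Let $M_1\subseteq M$ be the graph of edges claimed in this way.

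\medskip
\textbf{Strategy discussion:} The queue is emptied in the last main round before each side round, so it never holds more than $3b=o(\mu n)$ edges. By Lemma~\ref{lem:token}, every box receives at least $(1-3\eps)\mu n$ tokens. Put $p_0=e/(\eps b')=O(\lambda/(\mu n))$.

\begin{claim}\label{clm:sample}
Let $I_t\in\{0,1\}$ be determined by Maker's move in round $t$, and let $q_t$ be the probability of $I_t=1$ given the history before that move. Suppose that $\sum_tq_t\ge m$ in every play. Then for every edge set $F$ and every $\theta\in[0,1]$,
\[
\mathbb E\Big[\mathbf 1_{F\subseteq M_1}(1-\theta)^{\sum_tI_t}\Big]\le p_0^{|F|}e^{-\theta m}.
\]
\end{claim}

\begin{proof}
For each $e\in F$ fix a number $j_e\le1/\eps$, and call the $j_e$th token on $e$ \emph{special}. In a round in which a special token is placed, let $Z_t=b'$ if the first special token of that round is selected, and $Z_t=0$ otherwise. In every other round let $Z_t=(1-\theta)^{I_t}e^{\theta q_t}$. Each $Z_t$ has conditional expectation at most $1$, so $\mathbb E\prod_tZ_t\le1$. If all special tokens are placed and selected, then $\prod_tZ_t\ge(b')^{|F|}(1-\theta)^{\sum I_t}e^{\theta(m-|F|)}$. Now sum over the $\eps^{-|F|}$ choices of the numbers $j_e$.
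\end{proof}

In particular $\Pr(F\subseteq M_1)\le p_0^{|F|}$. So among any $N$ given edges, at least $f$ lie in $M_1$ with probability at most $(eNp_0/f)^f$.

Now let $X$ be a set of boxes at $o(n)$ vertices. Each of these boxes shares only $o(\mu n)$ edges with the others, so their union receives at least $(1-4\eps)\mu n|X|$ tokens. Let $I_t$ indicate that a token in this union is selected. Then we may take $m=(1-6\eps)\lambda|X|$ in Claim~\ref{clm:sample}. Call a box \emph{poor} if it has fewer than $(1-7\eps)\lambda$ edges of $M_1$. Markov's inequality with $\theta=\eps/2$ gives
\begin{equation}\label{eq:poor}
\Pr(F\subseteq M_1\text{ and all boxes of $X$ are poor})\le p_0^{|F|}e^{-\eps^2\lambda|X|/4}.
\end{equation}
For any set $X$ of boxes, let $N(X)$ be the set of vertices $y$ such that $M_1$ has an edge $xy$ of color $c$ for some $(x,c)\in X$.

\begin{claim}\label{clm:exp}
There is $\delta=\delta(\eps)>0$ such that a.a.s.\ there are a set $W\subseteq V$ and a set $\cB$ of boxes at vertices of $W$ with the following properties.
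\begin{enumerate}
\item[(E1)] $N(\cB)\subseteq W$, and every vertex of $W$ has at most $\beta$ boxes outside $\cB$.
\item[(E2)] $|N(X)|\ge\min\{\delta n,r|X|\}$ for all $X\subseteq\cB$.
\item[(E3)] If $\beta=0$, then $W=V$. If $\beta>0$, then every vertex is joined to $W$ by edges of $M_1$ of two different colors.
\item[(E4)] $M_1$ has $O(\lambda n)$ edges of each color.
\end{enumerate}
\end{claim}

\begin{proof}
Property (E4) follows from the bound $(eNp_0/f)^f$ with $N=\mu\binom n2$ and $f=10\lambda n/\eps$. If $\beta=0$, then by \eqref{eq:poor} a.a.s.\ no box is poor, and we take all vertices and all boxes.

Let $\beta>0$. Call a vertex \emph{bad} if at least $\beta'=\lceil\beta/2\rceil$ of its boxes are poor, and let $u=\lceil(\log\log n)^3\rceil$. By \eqref{eq:poor}, some vertex has $u$ bad neighbors in $M_1$ with probability at most
\[
n\Big(s\mu np_0\binom s{\beta'}e^{-\eps^2\lambda\beta'/4}\Big)^u=o(1).
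\]
Here we used that $s\mu np_0=O(\log^3n)$, that $\log\binom s{\beta'}=O(\beta'\log\log\log n)=o(\lambda\beta')$, and that $\lambda\beta'=\Omega(\log n/(\log\log n)^2)$. Also $n^2(s\mu p_0)^3=o(1)$, so a.a.s.\ no two vertices are joined by three edges of $M_1$. Hence each vertex sends at most $2u\le\beta/2$ edges of $M_1$ to bad vertices. Let $W$ be the set of vertices that are not bad. Let $\cB$ consist of the boxes at $W$ that are not poor and contain no edge of $M_1$ to a bad vertex. Then (E1) holds.

By Claim~\ref{clm:sample} with $\theta=1$, the probability that some vertex has at least $(1-\eps)s$ boxes without an edge of $M_1$ is at most $n2^se^{-(1-7\eps)s\lambda}$. This is $o(1)$ by \eqref{eq:par}. Since $\eps s\ge2u+2$, property (E3) follows.

It remains to prove (E2), for either value of $\beta$. Let $X$ be a set of $j$ boxes with $z:=\lambda j/n\le2\delta$. Suppose that none of them is poor and that $|N(X)|<rj$. At most $\mu j^2$ edges of $G$ lie in two boxes of $X$. Either $M_1$ contains at least $\eps\lambda j$ of these edges, or it contains at least $(1-8\eps)\lambda j$ edges from the boxes of $X$ to some set of $rj$ vertices. The probability of this is at most
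\[
\big(O(z)\big)^{\eps\lambda j}+\binom n{rj}\big(O(z)\big)^{(1-8\eps)\lambda j}\le(Az^\eps)^{\lambda j}
\]
for some $A=A(\eps)$. As $\log s\le7\lambda$, there are at most $(es\lambda/z)^j\le(e^8z^{-\eps/2})^{\lambda j}$ choices for $X$. For small enough $\delta$ the total failure probability is thus at most $\sum_{j\ge1}2^{-\lambda j}=o(1)$. A larger set $X\subseteq\cB$ has a subset of size $\lfloor2\delta n/\lambda\rfloor$, and so $|N(X)|\ge\delta n$.
\end{proof}

For $U\subseteq W$ and $A\subseteq S$, let $N_A(U)$ be the set of vertices of $W$ that can be reached from $U$ by a rainbow path in $M_1$ with colors in $A$. Paths of length $0$ are allowed.

\begin{claim}\label{clm:reach}
Assume (E1) and (E2). For every $U\subseteq W$ and every family $\cA$ of $i$-subsets of $S$,
\[
\Big|\bigcup_{A\in\cA}N_A(U)\Big|\ge\min\big\{\delta n,\ |U||\cA|\,i!\,r^i/\Lambda\big\}.
\]
\end{claim}

\begin{proof}
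If $i\le\beta$, then $|\cA|\,i!\,r^i\le\Lambda$ and the claim is trivial. So let $i>\beta$, and suppose that the union has fewer than $\delta n$ vertices. We construct sets $U=U_0,U_1,\dots,U_{i-\beta}\subseteq W$. Each $y\in U_j$ gets a label, which is the color set of a rainbow walk of length $j$ from $U$ to $y$ and is contained in a member of $\cA$.

Given $U_j$, let $X$ be the set of boxes $(y,c)\in\cB$ with $y\in U_j$ such that adding $c$ to the label of $y$ gives a $(j+1)$-subset of a member of $\cA$. Then $N(X)$ lies in the union, so (E2) gives $|N(X')|\ge r|X'|$ for all $X'\subseteq X$. By Hall's theorem we can assign $r$ neighbors to each box of $X$, all distinct. They form $U_{j+1}$ and receive the enlarged labels.

By (E1), each $A\in\cA$ contains the labels of at least $|U|(i-\beta)!\,r^{i-\beta}$ vertices of $U_{i-\beta}$. Each of these labels lies in at most $s^\beta$ members of $\cA$. Hence $|U_{i-\beta}|\ge|U||\cA|\,i!\,r^i/\Lambda$, and $U_{i-\beta}$ lies in the union.
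\end{proof}

We now specify the side moves, distinguishing two cases.

\subsubsection*{Case 1: $\beta=0$ and $k!\,r^k\ge e^{\eps s}n$}

Here $\mu=\Lambda=1$ and $\lambda\ge\log^2n$. Call a pair $(X,Y)$ of vertex sets \emph{linked} if Maker has a walk from $X$ to $Y$ whose three edges have colors $1,2,3$ in this order. Put
\[
b_2=2b/\eps,\qquad m=\lfloor n/(400b_2)\rfloor=\Theta(\lambda),\qquad x=\lceil20n/m^2\rceil .
\]
We show that Maker a.a.s.\ links all pairs of $x$-sets. This suffices. Indeed, take disjoint $(k-2)$-sets $A,B\subseteq S\setminus\{1,2,3\}$, which exist as $s\ge2k-1$. We have $(k-2)!\,r^{k-2}\ge e^{\eps s}n/(k\lambda)^2\ge x$. So by Claim~\ref{clm:reach}, for all $v,w\in V$ both $N_A(\{v\})$ and $N_B(\{w\})$ have at least $x$ vertices. A link between them gives a rainbow $v$--$w$ walk.

\medskip
\textbf{Strategy:} The side moves alternate between two types. Breaker claims at most $b_2$ edges between two moves of the same type.

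\smallskip
\underline{Type A:} A \emph{draw} in a box $(u,c)$ consists of choosing a uniformly random \emph{outcome} $z\in V$. It \emph{succeeds} if $z\ne u$ and the edge $uz$ of color $c$ is not Breaker's. Maker then claims this edge, unless she has it already. A box of color $1$, $2$ or $3$ is \emph{active} until it has had $m$ draws. Maker draws in an active box maximizing the number of Breaker's edges minus $4b_2$ times the number of draws.

\smallskip
\underline{Type B:} A \emph{threat} for an unlinked pair of $x$-sets is a free edge of color $2$ that would link it. Let $\sigma(X,Y)$ count Breaker's edges that were threats for $(X,Y)$ at the last type B move before he claimed them. Give each unlinked pair the weight $2^{\sigma(X,Y)/b_2}$. Maker claims an edge that is a threat for pairs of largest total weight.

\medskip
\textbf{Strategy discussion:} Suppose that a type B move removes weight $\omega$. Since $2^y\le1+y$ on $[0,1]$, each of Breaker's next $b_2$ edges accounts for an increase of at most $\omega/b_2$. So the total weight never exceeds $n^{2x}$. If a pair stays unlinked, then Breaker eventually claims all its threats. Hence
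\begin{equation}\label{eq:threats}
\text{at most $3b_2x\log n$ edges are ever threats for such a pair at a type B move.}
\end{equation}

By Lemma~\ref{lem:cup} with $f=2b_2$, an active box contains at most $4b_2(m+\log(3n))+2b_2\le n/50$ edges of Breaker. All $3nm$ draws are made before $n^2/100$ edges have been claimed. Let $L=\lfloor xm/4\rfloor$, so that $L\ge8b_2$, $Lm\ge4n$ and $L\log n=o(n)$. The following holds a.a.s.
\begin{enumerate}
\item[(Q)] For any $\lceil L/2\rceil$ boxes of color $2$, their successful draws have at least $n/2$ distinct outcomes.
\end{enumerate}
Indeed, a draw fails or lands in a given set of $\lfloor n/2\rfloor$ vertices with conditional probability at most $0.53$, and $n^L2^n0.53^{2n}=o(1)$.

Fix $x$-sets $X$ and $Y$. There are $xm$ draws in the boxes $(u,1)$ with $u\in X$, and $xm$ draws in the boxes $(u,3)$ with $u\in Y$. Consider the moment when one side first completes $\lceil xm/2\rceil$ draws. The two possibilities are symmetric, so say that this side is $X$. Each of its draws succeeds and has an outcome new for that side with conditional probability at least $0.9$. By Lemma~\ref{lem:chernoff}, with probability $1-e^{-\Omega(xm)}$ there is then a set $U$ of $L$ vertices joined to $X$ in color $1$ by Maker.

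Call $z$ \emph{promising} if, in color $2$, it has an edge of Maker to $U$ or at least $L/4$ free edges to $U$. Under (Q), there are at least $n/2$ promising vertices at every later time. This is immediate if at least half of the boxes $(u,2)$ with $u\in U$ are inactive. Otherwise let $U'\subseteq U$ correspond to the active ones. At most $4n/50$ vertices have more than $|U'|/4$ edges of Breaker in color $2$ to $U'$. All other vertices are promising, since $3|U'|/4-1\ge L/4$.

Consider the last $\lfloor xm/2\rfloor$ draws for $Y$. Call one \emph{useful} if it succeeds and its outcome is promising and new for $Y$. Also call it useful if fewer than $n/2$ vertices are promising at that time, which never happens under (Q). Each of these draws is useful with conditional probability at least $0.4$. So with probability $1-e^{-\Omega(xm)}$ at least $xm/10$ are useful. Since $m\gg\log n$, a.a.s.\ all this holds for all of the at most $n^{2x}$ pairs.

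Suppose that $(X,Y)$ stays unlinked. Then each useful draw leaves at least $L/4-b_2\ge b_2$ threats at its outcome for the next type B move. An edge is counted here at most twice, so we obtain at least $b_2xm/20$ threats. As $m\gg\log n$, this contradicts \eqref{eq:threats}.

\subsubsection*{Case 2: $\beta>0$ or $k!\,r^k<e^{\eps s}n$}

We first note that $D\ge D_2$. Otherwise $D_1\le D<D_2$, which forces $s\le3\sqrt{\log n}$ and so $\beta=0$. By \eqref{eq:par} we would also have $k!\,r^k\ge(sr/2e)^k\ge e^{\eps s}n$, and we would be in Case 1. Hence \eqref{eq:par} gives
\begin{equation}\label{eq:II}
s!\,r^{s-1}\ge(sr/e)^{s-1}\ge e^{3\eps s}n^2 .
\end{equation}

\textbf{Strategy:} Let $\alpha=\delta^2/50$. In every side round, Maker claims a uniformly random free edge.

\medskip
\textbf{Strategy discussion:} Call an edge $e$ \emph{closing} for $(F,v,w)$ if $F\cup\{e\}$ contains a rainbow $v$--$w$ path.

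\begin{claim}\label{clm:close}
There is $\gamma=\gamma(\eps)>0$ such that a.a.s.\ the following holds for all $v,w\in V$ and all $F\subseteq M_1$ with $|F|\le\gamma s\lambda n$. If $(F,v,w)$ has at least $\alpha|E(G)|$ closing edges, then Maker claims one of them.
\end{claim}

\begin{proof}
Fix $v,w$ and an edge set $F$ with that many closing edges. There are $\Omega(s\lambda n)$ side rounds before $\alpha|E(G)|/2$ edges have been claimed. In each of them, Maker claims a closing edge with conditional probability at least $\alpha/2$. By Claim~\ref{clm:sample} with $\theta=1$, the probability that $F\subseteq M_1$ and she never does so is at most $p_0^{|F|}e^{-cs\lambda n}$, for some $c=c(\eps)>0$. Since $|E(G)|p_0=O(s\lambda n)$, we have
\[
\sum_{f\le\gamma s\lambda n}\binom{|E(G)|}fp_0^f\le\exp\big(O(\gamma\log(1/\gamma))\,s\lambda n\big).
\]
So a union bound works for small $\gamma$.
\end{proof}

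Assume the conclusions of Claims~\ref{clm:exp} and~\ref{clm:close}, and fix $v,w\in V$. It remains to find $F\subseteq M_1$ with $|F|=o(s\lambda n)$ and at least $\alpha|E(G)|$ closing edges.

If $\beta=0$, put $v'=v$, $w'=w$, $S'=S$ and $\rho=r$. If $\beta>0$, use (E3) to choose edges $vv'$ and $ww'$ of $M_1$ with different colors and $v',w'\in W$. In this case let $S'$ be the set of the other colors, and put $\rho=1$. Write $s'=|S'|$. In both cases $r\le\rho\Lambda$, and for every $U\subseteq W$ and every color $c$, Claim~\ref{clm:reach} or the inclusion $U\subseteq N_{\{c\}}(U)$ gives
\begin{equation}\label{eq:step}
|N_{\{c\}}(U)|\ge\min\{\delta n,\rho|U|\}.
\end{equation}

\emph{Choice of parameters.} Let $P_i=(2i)!\,r^i/i!$, and let $i$ be the least integer with $\rho P_i\ge\Lambda n$. We check that $i\le i_0:=\lfloor s'/2\rfloor-1$. If $\beta=0$, then $rP_{i_0}\cdot k!\,r^k\ge(s-3)!\,r^s$. So \eqref{eq:II} and the case assumption give $rP_{i_0}\ge n$. If $\beta>0$, then $r=e^{o(s)}$, and \eqref{eq:II} gives $P_{i_0}^2\ge(s-5)!\,r^{s-5}\ge\Lambda^2n^2$.

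On the other hand, $(s\lambda)^{i+1}\ge n$, and $\log(s\lambda)\le8\log n/s$ by \eqref{eq:par}. Hence $2i+1\ge s/5$. By minimality $\rho P_i\le2sr\Lambda n$, so $P_i\le2s\Lambda^2n$. Put
\[
L=\binom{2i}i,\qquad a=\Big\lfloor\min\Big\{\frac{i!\,r^i}\Lambda,\frac{\delta n}{2L}\Big\}\Big\rfloor,\qquad j=\min\Big\{s'-2i-1,\Big\lfloor\frac s{\sqrt{\log s}}\Big\rfloor\Big\}\ge1 .
\]
Since $P_i=L\,i!\,r^i$, the two bounds on $P_i$ give the first two of the estimates
\begin{equation}\label{eq:a}
a\ge\frac{\delta n}{4L\rho},\qquad a\ge e^{-o(s)}i!\,r^i,\qquad a\rho\le e^{\eps s}n .
\end{equation}
The third is clear if $\beta>0$. If $\beta=0$, it follows from $a\rho\le k!\,r^k$ and the case assumption.

Let $z=\lceil\delta n/(4a\rho)\rceil\le L$ and $g=\lfloor L/z\rfloor$. By \eqref{eq:a} we have $z\le2e^{\eps s}n/(a\rho)$, so $g\ge La\rho/(4e^{\eps s}n)$. We claim that
\begin{equation}\label{eq:key}
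ga\,(j-1)!\,r^{j-1}\ge8\Lambda n .
\end{equation}
If $j=\lfloor s/\sqrt{\log s}\rfloor$, then $(j-1)!=e^{\omega(s)}$ and $ar^{j-1}\ge\delta n2^{-s-2}$, so \eqref{eq:key} holds. Otherwise $2i+j=s'-1$. By \eqref{eq:a}, the left side is then at least
\[
e^{-\eps s-o(s)}\,\frac{(2i)!\,j!\,r^{2i+j}}n\ \ge\ e^{-\eps s-o(s)}\,\frac{s!\,r^{s-1}}n .
\]
Here we used $\binom{s'-1}j=e^{o(s)}$, and that $r=e^{o(s)}$ when $s'\neq s$. Now \eqref{eq:key} follows from \eqref{eq:II}.

\smallskip
\emph{Construction of $F$.} Choose disjoint sets $S_0,S_1\subseteq S'$ with $|S_0|=j$ and $|S_1|=2i+1$. The set $S_1$ has at most $2L$ subsets of size $i$. By Claim~\ref{clm:reach} and Hall's theorem, there are pairwise disjoint $a$-sets $X_A\subseteq N_A(\{v'\})$, one for each $i$-set $A\subseteq S_1$. Likewise there are pairwise disjoint $a$-sets $Y_A\subseteq N_A(\{w'\})$.

Let $F$ consist of the edges $vv'$ and $ww'$ if they were used, one witnessing path for each vertex of each $X_A$ and each $Y_A$, and all edges of $M_1$ with colors in $S_0$. By (E4),
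\[
|F|\le2+2sn+O(j\lambda n)=o(s\lambda n).
\]

\emph{Counting closing edges.} Fix $c_0\in S_0$ and $c\in S_1$. For an $i$-set $A\subseteq S_1\setminus\{c\}$ write $\bar A=S_1\setminus(A\cup\{c\})$. From the $L$ sets $A$ form $g$ disjoint groups of size $z$. By \eqref{eq:step}, for each group the union of the sets $N_{\{c_0\}}(X_A)$ has at least $\delta n/4$ vertices. By averaging, at least $\delta n/8$ vertices $x$ lie in $N_{\{c_0\}}(X_A)$ for at least $\delta g/8$ different sets $A$.

For such an $x$, let $U_x$ be the union of the corresponding sets $Y_{\bar A}$, so that $|U_x|\ge\delta ga/8$. By Claim~\ref{clm:reach} and \eqref{eq:key}, the set $N_{S_0\setminus\{c_0\}}(U_x)$ has at least $\delta n$ vertices. Let $y\ne x$ be one of them. For some $A$, the graph $F$ contains a rainbow walk from $v'$ to $x$ with colors in $A\cup\{c_0\}$, and a rainbow walk from $w'$ to $y$ with colors in $\bar A\cup(S_0\setminus\{c_0\})$. These two color sets are disjoint and avoid $c$. So all $\mu$ edges $xy$ of color $c$ are closing.

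Summing over $c\in S_1$, the number of closing edges is at least
\[
\frac s5\cdot\frac\mu2\cdot\frac{\delta n}8(\delta n-1)\ge\alpha|E(G)| .
\]
By Claim~\ref{clm:close}, Maker owns a rainbow $v$--$w$ path. This proves part (b). \qed

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} does not determine the leading constant when $s$ is fixed. It shows that all limit points of $b_{\cC_{s,n}}/n^{1-1/\lceil s/2\rceil}$, as $n\to\infty$, are of the form $(1+o(1))s/(2e)$, where the error term tends to $0$ as $s$ grows. Both of our strategies lose factors $e^{O(\eps s)}$ in path counts. This changes the bias by a factor $1+O(\eps)$, but the losses that are polynomial in $s$ are negligible only when $s$ is large.

\begin{problem}
For fixed $s\ge3$, does $b_{\cC_{s,n}}/n^{1-1/\lceil s/2\rceil}$ converge as $n\to\infty$, and if so, to what?
\end{problem}

\end{document}
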